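\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
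\newcommand{\cP}{\mathcal P}
\newcommand{\hmu}{\hat\mu}
\newcommand{\acc}{\rightsquigarrow}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\wid}{wd}

\begin{document}
\title[Quenched large deviations for random maps]{The full quenched large deviations principle for random interval maps, H\'enon-like maps and surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a full quenched large deviations principle for the empirical measures of i.i.d.\ diffusive perturbations of $C^2$ interval maps, area contracting maps in any dimension, and surface diffeomorphisms. The noise can be arbitrarily small, critical points are allowed, and no transitivity, positive Lyapunov exponent or tower structure is assumed. On invariant measures whose communicating classes are totally ordered, the rate function is the sum of the positive Lyapunov exponents minus the fiber entropy. Elsewhere it is infinite, so in general it is not convex. We also obtain the full principle, with a convex rate function, for the sample measures of chaotic random attractors.
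\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Near a uniformly hyperbolic attractor, the volume of the set of orbits which imitate an invariant measure for $n$ steps decays exponentially. The rate is the sum of the positive Lyapunov exponents of that measure minus its entropy \cite{K90,Y90}. Much less is known without uniform hyperbolicity. Young towers with exponential tails give a large deviations principle (LDP) close to the mean \cite{MN,RY}, but exponential tails alone do not determine a global rate function \cite{Ch}. In dimension one, Chung, Rivera-Letelier and Takahasi \cite{CRT} proved the full LDP for topologically exact maps with non-flat critical points. Takahasi and Tsujii \cite{TT} proved it for all $S$-unimodal maps with a non-flat critical point, and they found a bimodal map for which it fails.

For random compositions $f_{\om_{n-1}}\circ\cdots\circ f_{\om_0}$ one asks for a \emph{quenched} LDP, in which a typical noise sequence $\om$ is frozen and only the initial point is random. Kifer \cite{K96} obtained such results for random expanding maps, and a spectral approach was developed in \cite{DFGV}. Hafouta \cite{Haf} treated non-uniformly expanding or hyperbolic maps which admit a random Young tower, in the sense of \cite{BBM}, with uniform exponential tails. Along with a Berry--Esseen theorem and a local central limit theorem, he proved a quenched LDP with respect to both the reference measures and the equivariant ones. That LDP is local: it applies in a small interval around the mean. More recently, Liu, Zhou and Zhou \cite{LZZ} obtained quenched level-2 large deviations under a fiberwise specification property, which holds for mixing random Anosov systems. Ben Ovadia and Hafouta \cite{BH} obtained quenched exponential upper bounds for diffeomorphisms which expand on average. To our knowledge, no full quenched LDP has appeared for randomly perturbed quadratic or H\'enon maps.

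In this paper we prove the full quenched LDP for these families, at all parameters for which there is a trapping region. More generally we treat $C^2$ interval maps, area contracting maps and surface diffeomorphisms, and we identify the rate function. The noise must have a density and, in dimension at least two, must be able to turn tangent lines. The typical behavior can be chaotic, synchronizing or neutral, and there can be several attractors. For chaotic attractors we also prove the LDP with respect to the equivariant sample measures, which are singular in the area contracting case.

The upper bound comes from the Donsker--Varadhan entropy \cite{DV}, restricted to measures with the correct noise marginal as in Comets' conditional LDP \cite{Co}. We compare this entropy with Lyapunov exponents by means of Ma\~n\'e's partitions \cite{Ma}. The main difficulty is the lower bound at non-ergodic measures. An orbit has to follow several ergodic measures in turn, while there is no specification and the noise cannot be altered.

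We use two arguments to overcome this. The first shows that two hyperbolic measures which can be joined by \emph{some} noise word are joined along almost \emph{every} noise sequence (Proposition \ref{Link}). Independence does not give this directly, because the position of an orbit which is typical for an invariant measure may depend on the future noise. Once the connections exist, orbits are glued as in Katok's shadowing construction \cite{Ka}. The second argument handles zero exponents, where shadowing is unavailable. We only steer the orbits into the right region, and then use the upper bound to show that they have the right statistics (Proposition \ref{Lower}). Diffusive noise was used to construct random horseshoes in \cite{LTT,Te}, in systems whose typical orbits expand. Here we have to connect arbitrary invariant measures.

Section \ref{Sec2} contains the setting and the results, and Section \ref{SecApp} the examples. In Section \ref{Sec4} we study relative entropy, Lyapunov charts and connections. The limit theorems are proved in Section \ref{Sec5}.

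\section{Preliminaries and main results}\label{Sec2}
\subsection{Random maps and their communicating classes}
Let $M$ be a smooth Riemannian manifold of dimension $d$, let $X\subset M$ be a compact set with nonempty interior, and let $m$ be the normalized volume on $X$. Let $\Theta\subset\bbR^q$ be a bounded open set with a probability measure $P_0$, and let $f_\te:X\to X$, $\te\in\bar\Theta$, be a family of maps. Set $\Om=\bar\Theta^{\bbZ}$ and $\bbP=P_0^{\bbZ}$, let $\sig$ be the shift, and put
\[
T(\om,x)=(\sig\om,f_{\om_0}x),\qquad f_\om^n=f_{\om_{n-1}}\circ\cdots\circ f_{\om_0},\qquad L_n^\om(x)=\frac1n\sum_{t=0}^{n-1}\del_{T^t(\om,x)}.
\]
The empirical measures $L_n^\om(x)$ belong to the compact metrizable space $\cP$ of probability measures on $\Om\times X$. A \emph{word} is a finite nonempty sequence $w$ of elements of the open set $\Theta$, and $f_w$ is the corresponding composition.

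Let $\cM\subset\cP$ be the compact convex set of $T$-invariant measures $\mu=\int\mu_\om\,d\bbP(\om)$ with marginal $\bbP$. Almost every ergodic component of such a measure is again in $\cM$. We denote by $h(\mu)$ the fiber entropy, that is, the entropy of $T$ relative to the noise (see \cite{KL}). We denote by $\la_1\geq\dots\geq\la_d\geq-\infty$ the Lyapunov exponents, with $\la_2=-\infty$ when $d=1$, and we set $\Lambda(\mu)=\int\sum_i\la_i^+\,d\mu$. We say that $\mu$ charges, or is carried by, a set $D\subset X$ if this is true of $\Om\times D$.

Write $x\acc x'$ if $x'=f_wx$ for some word $w$. On the set $\{x:x\acc x\}$ mutual accessibility is an equivalence relation, and we call its equivalence classes simply \emph{classes}. They correspond to the control sets of \cite{CK}, and they are partially ordered by $\acc$. A measure is \emph{ordered} if any two classes which it charges are comparable. Lemma \ref{Classes} shows that every ergodic $\mu\in\cM$ is carried by a single class $D(\mu)$.

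A probability measure $\nu$ on $X$ is \emph{stationary} if $\nu=\int(f_\te)_*\nu\,dP_0(\te)$. Its \emph{sample measures} are the almost sure weak limits
\[
\nu_\om=\lim_{k\to\infty}(f^k_{\sig^{-k}\om})_*\nu .
\]
They depend only on $(\om_t)_{t<0}$ and they average to $\nu$. They are the fibers of a measure $\mu^\nu\in\cM$, which is ergodic if and only if $\nu$ is (see \cite{Ar,KL}).

\subsection{Large deviations: main results}
\subsubsection{Main assumptions}
The following three assumptions are in force throughout.

\begin{assumption}[Diffusive noise]\label{A1}
The map $(\te,x)\mapsto f_\te x$ is $C^2$ on a neighborhood of $\bar\Theta\times X$ and sends $\bar\Theta\times X$ into the interior of $X$. Its derivative in $\te$ is onto at every point of $\bar\Theta\times X$. The measure $P_0$ has a bounded density, which is bounded away from $0$ on compact subsets of $\Theta$.
\end{assumption}

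Let $PM$ be the bundle of tangent lines of $M$.

\begin{assumption}[Twisting]\label{A2}
There are a closed set $\cC\subset X$ of zero volume and $n_0\geq1$ with the following properties. For $x\notin\cC$ all the derivatives $D_xf_\te$ are invertible. For $x\notin\cC$ and every line $E\subset T_xM$, there is a dense set of words $w\in\Theta^{n_0}$ at which $D_xf_w$ is invertible and $w\mapsto(f_wx,D_xf_wE)\in PM$ is a submersion.
\end{assumption}

\begin{assumption}[Dimension]\label{A3}
One of the following holds.

(a) Either $d=1$, or $\|\wedge^2D_xf_\te\|<1$ on $\bar\Theta\times X$. (We only use that $\la_2(\mu)<0$ for all ergodic $\mu\in\cM$.)

(b) $X=M$ is a closed surface and all the maps $f_\te$ are diffeomorphisms.
\end{assumption}

\subsubsection{Large deviations principles}
We say that a family $\ka_\om$ of probability measures on $X$ \emph{satisfies the quenched LDP with rate function} $I:\cP\to[0,\infty]$ if $I$ is lower semicontinuous and, for $\bbP$-a.e.\ $\om$, every Borel set $\Gamma\subset\cP$ satisfies
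\[
-\inf_{\Gamma^o}I\leq\liminf_{n\to\infty}\frac1n\ln\ka_\om(L_n^\om\in\Gamma)\leq\limsup_{n\to\infty}\frac1n\ln\ka_\om(L_n^\om\in\Gamma)\leq-\inf_{\bar\Gamma}I .
\]

\begin{theorem}[LDP for the volume]\label{ThmVol}
The volume $\ka_\om=m$ satisfies the quenched LDP with rate function
\[
I(\mu)=\begin{cases}\Lambda(\mu)-h(\mu)&\text{if $\mu\in\cM$ and $\mu$ is ordered,}\\ \infty&\text{otherwise.}\end{cases}
\]
The zeros of $I$ are exactly the measures $\mu^\nu$ with $\nu$ stationary and ergodic.
\end{theorem}

In particular, $I$ is not convex when there are two ergodic stationary measures. In contrast with the deterministic theorem of \cite{CRT}, no semicontinuous regularization of $\Lambda-h$ is needed.

\begin{theorem}[LDP for the sample measures]\label{ThmSam}
Let $\nu$ be an ergodic stationary measure with $\la_1(\mu^\nu)>0$, and let $D=D(\mu^\nu)$. In case (b), assume also that $\la_2(\mu)<0$ for all ergodic $\mu\in\cM$ carried by $D$. Then $\ka_\om=\nu_\om$ satisfies the quenched LDP with the convex rate function
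\[
I_\nu(\mu)=\begin{cases}\Lambda(\mu)-h(\mu)&\text{if $\mu\in\cM$ and $\mu$ is carried by $D$,}\\ \infty&\text{otherwise.}\end{cases}
\]
Its only zero is $\mu^\nu$.
\end{theorem}

For a continuous function $\varphi:\Om\times X\to\bbR$ set $S_n^\om\varphi(x)=\sum_{t<n}\varphi(T^t(\om,x))$.

\begin{corollary}[Birkhoff sums]\label{Cor}
For $\bbP$-a.e.\ $\om$ and every continuous $\varphi$, the laws of $S_n^\om\varphi/n$ under $m$ satisfy the LDP on the whole real line, with rate function $J(a)=\inf\{I(\mu):\mu(\varphi)=a\}$. Moreover,
\[
\lim_{n\to\infty}\frac1n\ln\int e^{S_n^\om\varphi}\,dm=\max_{\mu\in\cM}\big(h(\mu)-\Lambda(\mu)+\mu(\varphi)\big).
\]
In the setting of Theorem \ref{ThmSam} the same holds under $\nu_\om$, with $I_\nu$ in place of $I$ and with the maximum taken over measures carried by $D$. In that case $J$ is the Legendre transform of $t\mapsto\lim\frac1n\ln\int e^{tS_n^\om\varphi}d\nu_\om$.
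\end{corollary}

\subsubsection{An entropy formula}
Let $\KL$ denote relative entropy. For $\mu\in\cM$ we regard $\om_t$ and $x_t=f_\om^tx$ as random variables, and we define
\[
K_k(\mu)=\KL\big(\law(x_0,\om_0,\dots,\om_{k-1})\,\big\|\,m\times P_0^k\big),\qquad H(\mu)=\lim_{k\to\infty}\frac{K_k(\mu)}k .
\]
The limit exists by Lemma \ref{Hprop}. It measures how much the present position reveals about the future noise.

\begin{theorem}\label{ThmEnt}
For every $\mu\in\cM$ we have $\Lambda(\mu)-h(\mu)=H(\mu)$.
\end{theorem}

For $\mu=\mu^\nu$ this is the entropy formula which Ledrappier and Young \cite{LY} proved for random diffeomorphisms. Relations between relative entropy and Lyapunov exponents go back to Furstenberg; see \cite{Le,Bax}.

\begin{remark}
These theorems do not contain the local LDP of \cite{Haf}, where the noise need not have a density. They also leave open general diffeomorphisms in dimension $d\geq3$, and sample measures with $\la_1\leq0$.
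\end{remark}

\section{Applications}\label{SecApp}
\subsection{Random one-dimensional maps}
Let $f$ be a $C^2$ map of the circle, or a $C^2$ map which sends a compact interval $X$ into its interior. Suppose that its critical set $\cC$ has zero length. Let $f_\te=f+\te$, with $\te$ uniformly distributed in a small interval around $0$. Assumptions \ref{A1} and \ref{A3} are clear. Assumption \ref{A2} holds with $n_0=1$, because $PM=M$. Thus Theorem \ref{ThmVol} applies, with no condition on the critical orbits or on the order of the critical points. This includes $f(x)=1-ax^2$ for every $0<a<2$.

\subsection{Random H\'enon-like maps and surface diffeomorphisms}
Let $f$ be any $C^2$ diffeomorphism of a closed surface. Alternatively, let $f$ be a $C^2$ area contracting map which sends $X$ into its interior and whose critical set has zero volume. Choose smooth vector fields $V_1,\dots,V_q$ whose lifts span the tangent space of $PM$ at every point above $X$. Let $g_\te$ be the composition of their flows for times $\te_1,\dots,\te_q$. If $\te$ is uniformly distributed in a small ball around $0$, then $f_\te=g_\te\circ f$ satisfies all three assumptions, with $n_0=1$.

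In the plane, additive noise is usually enough.

\begin{proposition}
Let $f$ be a real analytic map of $\bbR^2$ or $\mathbb T^2$ with $\det Df\not\equiv0$. Suppose that $f$ is not affine and that $f\circ f$ preserves no constant line field. Then $f_\te=f+\te$ satisfies Assumption \ref{A2} with $n_0=4$.
\end{proposition}

\begin{proof}
Let $\cC$ be the critical set. Call a line $E$ \emph{rigid} if $D_xfE$ is the same for all noncritical $x$. If $E$ is not rigid then, by analyticity, $x\mapsto D_xfE$ is a submersion on an open dense set.

Given $x_0\notin\cC$ and a line $E_0$, use the orbit $(x_1,\dots,x_4)$ as local coordinates for the word. Restrict to the open dense set where these points are noncritical, and let $E_j=D_{x_{j-1}}fE_{j-1}$. Suppose that $E_1,E_2,E_3$ are all rigid. If they are distinct then $D_xf$ is a scalar function times a constant matrix, which forces $f$ to be affine. If two of them coincide then $f\circ f$ preserves a constant line field.

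So there is a first $j\in\{1,2,3\}$ such that $E_j$ is not rigid, and this line does not depend on the word. The map $(x_j,x_{j+1})\mapsto(x_{j+1},E_{j+1})$ is a submersion on an open dense set. The remaining steps act on $PM$ by local diffeomorphisms.
\end{proof}

For the H\'enon map $f(x,y)=(1-ax^2+y,bx)$ with $a\neq0$ and $0<|b|<1$, the only rigid line is the vertical one, and its image is horizontal. The proof above therefore applies directly. Theorem \ref{ThmVol} holds for small additive noise on every compact trapping region, for instance at the classical parameters $a=1.4$, $b=0.3$. Theorem \ref{ThmSam} holds for each ergodic stationary measure with a positive exponent.

\section{Relative entropy, charts and connections}\label{Sec4}
Let $L\geq1$ be a bound for $\|D_xf_\te\|$. By Assumption \ref{A1} and compactness there is $C_0\geq1$ such that
\begin{equation}\label{dens}
P_0\{\te:f_\te x\in\cdot\,\}\leq C_0m\qquad\text{for all }x\in X.
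\end{equation}
In particular every stationary measure is at most $C_0m$.

We use the Brin--Katok formula for random maps \cite{Zhu}. Let $B_n^\om(x,\del)$ be the set of points whose orbit stays within distance $\del$ of that of $x$ at times $0\leq t<n$. For ergodic $\mu\in\cM$ the formula states that
\begin{equation}\label{BK}
h(\mu)=\lim_{\del\to0}\liminf_{n\to\infty}-\frac1n\ln\mu_\om\big(B_n^\om(x,\del)\big)\qquad\mu\text{-a.e.}
\end{equation}
For fixed $\del$ the lower limit does not increase under $T$, so it is constant almost everywhere.

\subsection{Relative entropy and the upper bound}
\begin{lemma}\label{Hprop}
The limit $H(\mu)\in[0,\infty]$ exists, and $H$ is affine and lower semicontinuous on $\cM$. If $H(\mu)<\infty$ then the law of $x_0$ is absolutely continuous. Finally, $H(\mu)=0$ if and only if $\mu=\mu^\nu$ for a stationary measure $\nu$.
\end{lemma}

\begin{proof}
By the chain rule, $K_k=K_0+J_0+\dots+J_{k-1}$, where
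\[
J_k=\bbE\,\KL\big(\law(\om_k\mid x_0,\om_0,\dots,\om_{k-1})\,\big\|\,P_0\big).
\]
The pair $(x_0,\om_0)$ determines $x_1$, so stationarity and convexity give $J_k\leq J_{k+1}$. Pushing forward by $(x_0,\om_0)\mapsto x_1$ and using \eqref{dens} gives $K_0\leq J_0+\ln C_0$. Hence
\begin{equation}\label{Hsup}
H=\sup_kJ_k=\sup_k\frac{K_k-\ln C_0}{k+1},
\end{equation}
and $K_0<\infty$ whenever $H<\infty$. Each $K_k$ is lower semicontinuous, and it is affine up to an error of at most $\ln2$. This proves the first two assertions.

All the $J_k$ vanish exactly when $x_0$ is independent of $(\om_t)_{t\geq0}$, which is the case for $\mu^\nu$. Conversely, under this independence the law $\nu$ of $x_0$ is stationary. The law of $x_0$ given $(\om_t)_{t\geq-k}$ is then $(f^k_{\sig^{-k}\om})_*\nu$, so $\mu=\mu^\nu$.
\end{proof}

Since $H$ is affine and lower semicontinuous, it is the integral of its values over the ergodic decomposition (see \cite[Section 5.4]{DS}). The same is true of $h$ and $\Lambda$. We set $H=\infty$ outside $\cM$.

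\begin{proposition}\label{Upper}
Let $\ka_\om=m$, or let $\ka_\om=\nu_\om$ for a stationary measure $\nu$. The following holds for $\bbP$-a.e.\ $\om$. For every $\mu\in\cP$ and $b<H(\mu)$ there is a neighborhood $G$ of $\mu$ such that $\ka_\om(L_n^\om\in G)\leq e^{-nb}$ for all large $n$.

In particular, if $L_n^\om\to\mu$ uniformly on Borel sets $Z_n$, possibly only along a subsequence, then $\limsup\frac1n\ln\ka_\om(Z_n)\leq-H(\mu)$ along that subsequence.
\end{proposition}

\begin{proof}
If $\om$ is generic for $\bbP$, then the distance from $L_n^\om(x)$ to $\cM$ tends to $0$ uniformly in $x$. This settles the case $\mu\notin\cM$.

By the variational formula for relative entropy, $K_k(\mu)=\sup_g\mu(g)$. Here $g$ ranges over a fixed countable family of continuous functions of $(x_0,\om_0,\dots,\om_{k-1})$ with $\int e^g\,d(m\times P_0^k)=1$. Fix such a $g$, and split $S_n^\om g$ into $k+1$ sums according to the residue of $t$ modulo $k+1$. Consecutive terms of one sum are separated by one unused letter.

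Under $\int\ka_\om d\bbP$, the point $x_0$ is independent of $(\om_t)_{t\geq0}$ and its law is at most $C_0m$. So \eqref{dens} and successive conditioning show that a sum with $N$ terms has exponential moment at most $C_0^N$. By H\"older's inequality,
\[
\iint e^{S_n^\om g/(k+1)}\,d\ka_\om\,d\bbP\leq C_0^{n/(k+1)}.
\]
By the Borel--Cantelli lemma, almost surely the inner integral is at most $n^2C_0^{n/(k+1)}$ for large $n$, for each $k$ and $g$. Given $\mu\in\cM$ and $b<b'<H(\mu)$, use \eqref{Hsup} to choose $k$ and $g$ such that the open set $G=\{\mu':\mu'(g)-\ln C_0>(k+1)b'\}$ contains $\mu$. Now apply Chebyshev's inequality.
\end{proof}

\subsection{Classes, sinks and sources}
\begin{lemma}\label{Classes}
The classes are open, and so there are countably many. Each ergodic $\mu\in\cM$ is carried by a single class $D(\mu)$.
\end{lemma}

\begin{proof}
The implicit function theorem, applied to the last letter of a word, shows that $\acc$ is an open subset of $X\times X$. Hence classes are open.

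For $\mu$-a.e.\ $(\om,x)$ all the letters lie in $\Theta$, and $x_t$ returns arbitrarily close to $x_0$ at arbitrarily large times. Since $x_0\acc x_1$, we get $x_1\acc x_t\acc x_1$ for some $t\geq2$. So $x_1$, and by invariance $x_0$, almost surely belongs to a class. The orbit returns to the class of $x_0$, and therefore $x_1$ lies in that same class. Thus $\Om\times D$ is invariant modulo $\mu$ for each class $D$.
\end{proof}

\begin{lemma}\label{Stat}
Let $\mu=\mu^\nu$ be ergodic and let $D=D(\mu)$.

(i) Every point accessible from $D$ lies in $D$.

(ii) On each compact subset of $D$ we have $\nu\geq cm$ for some $c>0$.

(iii) A measure in $\cM$ which is carried by $\bar D$ is carried by $D$, and $\mu$ is the only such measure with $H=0$.
\end{lemma}

\begin{proof}
The support of $\nu$ is invariant under all $f_\te$ and meets $D$. So it contains every point accessible from $D$, and in particular $D$ itself. Let $z$ be accessible from $D$. The points accessible from $z$ form a nonempty open subset of $\supp\nu$, which must meet $D$. Hence $z\in D$, proving (i).

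Each $x\in D$ has the form $f_\te x'$ with $x'\in D$ and $\te\in\Theta$. By Assumption \ref{A1}, the transition densities from all points near $x'$ are bounded below on a fixed neighborhood of $x$. Since $x'\in\supp\nu$, stationarity gives (ii).

The other classes are open and disjoint from $D$, so they do not meet $\bar D$. This gives the first part of (iii). Distinct ergodic stationary measures are mutually singular, so by (ii) only one of them is carried by $D$. The second part now follows from Lemma \ref{Hprop} and the ergodic decomposition.
\end{proof}

\begin{lemma}\label{Crude}
If $\mu\in\cM$ is ergodic, then $H(\mu)$ and $h(\mu)$ are at most $d\la_1^+(\mu)$.
\end{lemma}

\begin{proof}
Let $\beta>\beta'>\la_1^+$. Choose $k$ and then $\del$ such that
\[
\psi(\om,x)=\sup\{\ln^+\|D_{x'}f_\om^k\|:\dist(x,x')\leq\del\}
\]
satisfies $\mu(\psi)<k\beta'$. For a typical $(\om,x)$ and large $n$, the sum of $\psi(T^t(\om,x))$ over the times $t<n$ in some residue class modulo $k$ is less than $n\beta'$. Let $Z_n$ be the ball of radius $e^{-n\beta}$ around $x$. Its first $n$ images then have radius at most $L^{2k}e^{-n(\beta-\beta')}$.

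Thus $L_n^\om\to\mu$ uniformly on $Z_n$, and Proposition \ref{Upper} gives $H(\mu)\leq d\beta$. The upper pointwise dimension of $\mu_\om$ is at most $d$ almost everywhere, so \eqref{BK} gives $h(\mu)\leq d\beta$.
\end{proof}

In particular $H$ is bounded on $\cM$, and no measure in $\cM$ charges $\cC$. We call an ergodic $\mu\in\cM$
\[
\text{a \emph{sink} if }\la_1\leq0,\qquad\text{a \emph{saddle} if }\la_1>0>\la_2,\qquad\text{a \emph{source} if }\la_1>0,\ \la_2\geq0 .
\]
When $d=1$, every ergodic measure with a positive exponent counts as a saddle. A sink has $H=h=\Lambda=0$, so Lemma \ref{Stat} applies to it.

Sources occur only in case (b). There the inverse maps $f_\te^{-1}$ satisfy Assumption \ref{A1}, which is the only assumption used in the results above. They have the same classes, in the opposite order. Let $H^-(\mu)$ be the value of $H$ at the time reversal of $\mu$. It is computed from the law of $(x_k,\om_0,\dots,\om_{k-1})$, so the change of variables $x_k=f_\om^kx_0$ gives
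\begin{equation}\label{Hminus}
H(\mu)=H^-(\mu)+\int\ln|\det D_xf_{\om_0}|\,d\mu\qquad(\mu\in\cM).
\end{equation}
The time reversal of a source is a sink with the same fiber entropy. We obtain the following.

\begin{lemma}\label{Source}
Let $\mu$ be a source and let $D=D(\mu)$. Then $H^-(\mu)=h(\mu)=0$ and $H(\mu)=\Lambda(\mu)$. Every point from which $D$ is accessible lies in $D$. Moreover, $\mu$ is the only measure in $\cM$ which is carried by $\bar D$ and has $H^-=0$.\qed
\end{lemma}

\subsection{Lyapunov charts}\label{SecCharts}
Let $Y$ be the compact space of two-sided orbits $y=(\om,(x_t)_{t\in\bbZ})$, where $x_{t+1}=f_{\om_t}x_t$. We denote its shift again by $T$. Each $\mu\in\cM$ has a unique invariant lift $\hmu$ to $Y$, which is ergodic if $\mu$ is and has the same entropy relative to the noise. Its fibers over $\Om$ satisfy $T_*\hmu_\om=\hmu_{\sig\om}$.

Write points of $\bbR^d$ as $(u,s)\in\bbR\times\bbR^{d-1}$, with the norm $\max(|u|,|s|)$ and closed unit ball $\bbB$. A \emph{frame} at $x$ is a linear isomorphism $A:\bbR^d\to T_xM$. For a frame of small norm put $\Phi_A=\exp_x\circ A$ and $\bx(A)=\Phi_A(\bbB)$. A \emph{$u$-curve} of $A$ is the image under $\Phi_A$ of the graph of a $C^1$ function $g:[-1,1]\to\bbR^{d-1}$ with $|g|\leq1$ and $|g'|\leq1$. We measure length on a $u$-curve by the coordinate $u$.

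For a closed set $S$, its \emph{width} $\wid_A(S)$ is the infimum of the lengths of $S\cap\gamma$ over all $u$-curves $\gamma$ of $A$. By Fubini's theorem,
\begin{equation}\label{Fub}
m(S)\geq c(A)\wid_A(S),\qquad c(A)>0 .
\end{equation}
We write $A\xrightarrow{w}A'$ if the image under $f_w$ of every $u$-curve of $A$ contains a $u$-curve of $A'$. These relations can be composed.

\begin{lemma}\label{Charts}
Let $\mu$ be a saddle and $\la=\la_1(\mu)$. Let $0<10\ve<\min(1,\la,-\la_2)$ and $\del,\eta>0$. On an invariant set of full $\hmu$-measure there are measurable frames $A_y$ at $x_0$ and a measurable function $\ell$ such that
\[
\|A_y\|\leq\del,\qquad\|A_y^{-1}\|\leq\ell(y),\qquad\ell(Ty)\leq e^\ve\ell(y),
\]
and such that $F_y=\Phi_{A_{Ty}}^{-1}\circ f_{\om_0}\circ\Phi_{A_y}$ satisfies $\Lip(DF_y|_\bbB)\leq\eta$ and
\[
DF_y(0)=\diag(b_y,B_y),\qquad e^{\la-\ve}\leq|b_y|\leq e^{\la+\ve},\qquad\|B_y\|\leq e^{-3\ve}.
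\]
\end{lemma}

\begin{proof}
These are the usual Pesin charts, rescaled. Since $T$ is invertible on $Y$, there is a measurable equivariant splitting into a line with exponent $\la$ and a hyperplane with exponents at most $\la_2$. The growth constants and the angle are tempered. This holds without invertibility of the derivative \cite{FLQ,DF}.

Lyapunov norms then give frames $A_y^0$ with $\|A_y^0\|\leq1$ and $\|(A^0_y)^{-1}\|\leq\ell_0(y)$, where $\ell_0\geq1$ and $\ell_0(T^{\pm1}y)\leq e^{\ve/2}\ell_0(y)$. In these frames the derivative is block diagonal. The first block has modulus between $e^{\la-\ve/2}$ and $e^{\la+\ve/2}$, and the second has norm at most $e^{-4\ve}$. Take $A_y=cA_y^0/\ell_0(y)$ and $\ell=\ell_0^2/c$. Then $\Lip(DF_y)\leq C\|A_{Ty}^{-1}\|\|A_y\|^2\leq Ce^\ve c$, so it suffices to choose $c$ small.
\end{proof}

We always take $\del$ small, and $\eta$ small in terms of $\ve$. Let $\rho\leq1$, and consider a $u$-curve of $\rho A_y$. In the chart of $A_y$ it is the graph of a function $g$ on $[-\rho,\rho]$ with $|g|\leq\rho$ and $|g'|\leq1$. Write $F_y(u,g(u))=(\phi(u),\psi(u))$. Since $\|DF_y-DF_y(0)\|\leq\eta$ on $\bbB$, we have
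\begin{equation}\label{Graph}
e^{\la-2\ve}\leq|\phi'|\leq e^{\la+2\ve},\qquad|\psi|\leq e^{-2\ve}\rho,\qquad|\psi'|\leq e^{-2\ve},
\end{equation}
and the range of $\phi$ contains $[-e^{2\ve}\rho,e^{2\ve}\rho]$. Consequently
\begin{equation}\label{G1}
\rho A_y\xrightarrow{\om_0}\rho'A_{Ty}\qquad\text{if }\rho,\rho'\leq1\text{ and }|\ln(\rho'/\rho)|\leq2\ve,
\end{equation}
and, for closed sets $S$,
\begin{equation}\label{Gw}
\wid_{A_y}\big(\bx(A_y)\cap f_{\om_0}^{-1}S\big)\geq e^{-\la-2\ve}\wid_{A_{Ty}}(S).
\end{equation}

For $\rho=\rho'=1$ these estimates leave a margin which depends only on $\ve$. Partition the space of small frames into countably many relatively compact Borel \emph{cells}. We take them so small that, for $A,A'$ in one cell, $\Phi_{A'}^{-1}\circ\Phi_A$ is sufficiently $C^2$-close to the identity on $2\bbB$. Let $Q(y)$ be the cell containing $A_y$. Then
\begin{equation}\label{G2}
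A_y\xrightarrow{\om_0}A'\qquad\text{for every }A'\in Q(Ty).
\end{equation}

Finally, suppose that $\Lip(g')\leq1$. Then $\Lip(\phi')\leq2\eta$ and $\Lip(\psi')\leq e^{-3\ve}+2\eta$. So the slope of the image graph has Lipschitz constant at most $e^{-3\ve}+4\eta\leq1$. Together with \eqref{Graph}, this shows that the compositions of the successive maps $\phi$ along such a curve have uniformly bounded distortion.

\begin{proposition}\label{Mane}
Every saddle satisfies $H(\mu)\geq\la_1(\mu)-h(\mu)$.
\end{proposition}

\begin{proof}
Let $W_n(y)$ be the set of $z$ such that $f_\om^tz\in\bx(A_{T^ty})$ for $0\leq t<n$. Applying \eqref{Graph} to the horizontal segments of $\bbB$ gives $m(W_n(y))\leq Ce^{-n(\la-2\ve)}$.

Let $Y_0=\{\ell\leq N\}$ for a large $N$, and let $\tau$ be the return time to $Y_0$. Following \cite{Ma}, split $Y_0\cap\{\tau=j\}$ into at most $C_N(Le^\ve)^{dj}$ sets, on each of which $x_0$ varies by at most $N^{-1}(Le^\ve)^{-j}$. Together with $Y\setminus Y_0$, these sets form a partition $\xi$. It has finite entropy because $\tau$ is integrable on $Y_0$.

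Let $\xi_n=\bigvee_{t=0}^{n-1}T^{-t}\xi$ and $w=(\om_0,\dots,\om_{n-1})$. Suppose that $y\in Y_0$, and that $y'$ has the same word $w$ and lies in the same atom of $\xi_n$. Then $x_0(y')\in W_n(y)$. Indeed, $t$ steps after a visit to $Y_0$ the box contains a ball of radius $e^{-\ve t}/N$ around the orbit, while distances have grown by at most $L^t$.

A probability measure carried by a set $W$ has relative entropy at least $-\ln m(W)$ with respect to $m$. With $\Ent$ denoting Shannon entropy, we get
\[
\hmu(Y_0)\big(n(\la-2\ve)-\ln C\big)\leq\bbE\,\KL\big(\law(x_0\mid w,\xi_n)\,\|\,m\big)\leq K_n(\mu)+\Ent(\xi_n\mid w).
\]
Cutting $[0,n)$ into blocks of length $k$ shows that, for all $k$ and $j$,
\[
\limsup_{n\to\infty}\frac1n\Ent(\xi_n\mid w)\leq\frac1k\Ent(\xi_k\mid\om_{-j},\dots,\om_j).
\]
As $j\to\infty$ and then $k\to\infty$, the right hand side tends to the entropy of $\xi$ relative to the noise, which is at most $h(\mu)$. Thus $H(\mu)+h(\mu)\geq\hmu(Y_0)(\la-2\ve)$. Let $N\to\infty$ and then $\ve\to0$.
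\end{proof}

\subsection{Connections along a typical noise sequence}
\begin{lemma}\label{Twist}
Let $x\notin\cC$ belong to a class, and let $x\acc x'$. Let $E\subset T_xM$ be a line and $E'\subset T_{x'}M$ a hyperplane. There is a word $w$ such that $f_wx=x'$, the derivative $D_xf_w$ is invertible, and $D_xf_wE\not\subset E'$.
\end{lemma}

\begin{proof}
Since $x\acc x$, there is a word of length $n>n_0$ which leads from $x$ to $x'$. Perturb its first $n_0$ letters so that they form a word as in Assumption \ref{A2}; this is an open condition. The set $\cC$ is nowhere dense, so further small perturbations put the orbit outside $\cC$ at times $n_0,\dots,n-1$. Then adjust the last letter to restore the endpoint $x'$.

At the resulting word, $w\mapsto(f_wx,D_xf_wE)$ is a submersion. Hence nearby words produce an open set of lines at $x'$, and one of these lines is not contained in $E'$.
\end{proof}

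For $\mu,\mu'\in\cM$, let $\hmu\otimes\hmu'=\int\hmu_\om\times\hmu'_\om\,d\bbP$. This is a $T\times T$-invariant measure on pairs of orbits with a common noise sequence. In the next proposition, saddles carry the frames of Lemma \ref{Charts}, with a common $\ve$. For a source or a sink, the symbol $A_y$ stands for one constant frame whose box lies in the class of that measure. The existence of a suitable constant frame is part of the assertion.

\begin{proposition}\label{Link}
Let $\mu$ be a source or a saddle, let $\mu'$ be a saddle or a sink, and suppose that $D(\mu)\acc D(\mu')$. Denote their frames by $A_y$ and $A'_{y'}$. There are $k\geq1$, $c>0$ and a set $\cL$ of positive $\hmu\otimes\hmu'$-measure such that, for all $(y,y')\in\cL$ and all closed sets $S$,
\begin{equation}\label{Lw}
\wid_{A_y}\big(\bx(A_y)\cap(f_\om^k)^{-1}S\big)\geq c\,\wid_{A'_{T^ky'}}(S).
\end{equation}
\end{proposition}

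\begin{proof}
It is enough to arrange that $A_y\to A'_{T^ky'}$ by the word $(\om_0,\dots,\om_{k-1})$, with both frames in a fixed compact set. Then \eqref{Lw} follows because $\|Df_\om^k\|\leq L^k$. We first assume that both measures are saddles.

\emph{Step 1: a robust connection for some word.}
Choose $\hmu$-typical and $\hmu'$-typical orbits $y$ and $y'$, with unrelated noise sequences. All their letters lie in $\Theta$, and all the frames along them lie in the supports of the respective distributions of frames. Apply Lemma \ref{Twist} to $x_0(y)$ and $x_0(y')$, with the $u$-axis of $A_y$ and the $s$-hyperplane of $A'_{y'}$. In these frames, the derivative of the resulting word is a block matrix $N^0$ with $N^0_{11}\neq0$.

Prefix this word by the last $j$ letters of the past of $y$, and append the first $j$ letters of the future of $y'$. Call the new word $w_*$, and let $l$ be its length. In the frames $A_*=A_{T^{-j}y}$ and $A'_*=A'_{T^jy'}$ its derivative is
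\[
N=\diag(b',B')\,N^0\,\diag(b,B),
\]
where $\|B\|,\|B'\|\leq1$ and $|b|,|b'|\to\infty$ as $j\to\infty$. Fix $j$ so large that the blocks $N_{12},N_{21},N_{22}$ have norm at most $|N_{11}|/10$.

Put $\rho'=|N_{11}|\rho/2$. Consider a graph over $[-\rho,\rho]$ with $|g|\leq\rho$ and $|g'|\leq1$. Its image under $N$ is a graph over an interval containing $[-\frac95\rho',\frac95\rho']$, of height at most $\frac25\rho'$ and slope at most $\frac29$. For small $\rho$ these margins absorb the nonlinear terms, as well as small changes of the word and of the two frames. So there are $\rho,\rho'\leq1$ and open neighborhoods $U\ni A_*$, $U'\ni A_*'$ and $O\ni w_*$ such that
\begin{equation}\label{Robust}
\rho A\xrightarrow{w}\rho'A'\qquad\text{for all }A\in U,\ w\in O,\ A'\in U'.
\end{equation}

\emph{Step 2: auxiliary orbits.}
Let $z$, $w$ and $z'$ be independent, with laws $\hmu$, $P_0^l$ and $\hmu'$. Define a noise sequence $\om$ by using the letters of $z$ at times $t<0$, those of $w$ at times $0\leq t<l$, and those of $z'$ at times $t\geq l$. Then $\om$ has law $\bbP$. By independence, the event
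\[
\mathcal A=\{A_z\in U,\ w\in O,\ A'_{T^lz'}\in U'\}
\]
has positive probability.

Set $p_Q(\om)=\hmu_\om\{y:Q(y)=Q\}$. We claim that
\begin{equation}\label{Hop}
\operatorname{Prob}\big(p_{Q(T^{-K}z)}(\sig^{-K}\om)=0\big)\longrightarrow0\qquad\text{as }K\to\infty .
\end{equation}
Let $\tilde\om$ be the noise sequence of $z$. Given $\tilde\om$ and $\om$, the orbit $z$ has law $\hmu_{\tilde\om}$. So the probability in \eqref{Hop} is at most
\[
\sum_Q\bbE\big(p_Q(\sig^{-K}\tilde\om)-p_Q(\sig^{-K}\om)\big)^+ .
\]
The sequences $\sig^{-K}\tilde\om$ and $\sig^{-K}\om$ both have law $\bbP$, and they agree at all times $t<K$. Hence each term is at most $2\|p_Q-\bbE(p_Q\mid\om_t,\,t<K)\|_{L^1}$, which tends to $0$ by martingale convergence. Each term is also at most $\bbE p_Q$, and $\sum_Q\bbE p_Q=1$. Dominated convergence proves \eqref{Hop}. The same argument applies to $z'$ at time $l+K$, with the cells $Q'(\cdot)$ and the functions $p'_Q$ defined from $\mu'$.

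\emph{Step 3: passing to orbits over $\om$.}
Take $K$ so large that the two exceptional probabilities add up to less than $\operatorname{Prob}(\mathcal A)$, and that $e^{-2\ve(K-1)}\leq\min(\rho,\rho')$. There are then cells $Q_1,Q_2$ such that, with positive probability, $\mathcal A$ occurs and
\[
Q(T^{-K}z)=Q_1,\quad Q'(T^{l+K}z')=Q_2,\quad p_{Q_1}(\sig^{-K}\om)>0,\quad p'_{Q_2}(\sig^{l+K}\om)>0.
\]
Let $\Om_1$ be the set of $\om$ given which this event has positive conditional probability. The pairs $(y,y')$ over $\om\in\Om_1$ with $Q(T^{-K}y)=Q_1$ and $Q'(T^{l+K}y')=Q_2$ form a set of positive $\hmu\otimes\hmu'$-measure.

For such a pair, choose $z$ and $z'$ which realize the event with this $\om$. By \eqref{G2}, \eqref{G1} and \eqref{Robust},
\[
A_{T^{-K-1}y}\to A_{T^{-K}z}\to\rho A_z\to\rho'A'_{T^lz'}\to A'_{T^{l+K-1}z'}\to A'_{T^{l+K}y'},
\]
and every arrow uses the letters of $\om$ at the corresponding times. Shifting the set of pairs by $T^{-K-1}$ gives $\cL$, with $k=l+2K+1$.

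\emph{Sources and sinks.}
If one or both of the measures is not a saddle, take as the corresponding endpoint in Step 1 any point of its class outside $\cC$. Since the derivative of the connecting word is invertible, we can choose the frame at that endpoint so that $N^0=\diag(1,\frac1{10}\mathrm{Id})$, and take $j=0$. The constant frame is $\rho A_*$ for a source and $\rho'A'_*$ for a sink. Its box lies in the class when $\rho$ is small. In Steps 2 and 3 we omit the auxiliary orbit and the two outer arrows on that side.
\end{proof}

\subsection{Sample measures and widths}
We need the analogue of \eqref{Fub} for sample measures. It is a form of the SRB property \cite{LY}. We include a proof because our maps need not be invertible.

\begin{lemma}\label{SRB}
Let $\mu=\mu^\nu$ be a saddle. For $\hmu$-a.e.\ $y$ there is $c>0$, depending only on $\om$ and $Q(y)$, such that $\nu_\om(S)\geq c\wid_{A_y}(S)$ for all closed sets $S$.
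\end{lemma}

\begin{proof}
Let $\cG_k$ be the $\sig$-algebra generated by $\om_{-k},\dots,\om_{-1}$. Take compact sets $X_N$ increasing to $D=D(\mu)$. Let $Y_N$ be the set of orbits with $x_0\in X_N$ whose frame lies in one of the first $N$ cells. By Fatou's lemma and monotonicity in $N$,
\[
\lim_{N\to\infty}\liminf_{k\to\infty}\hmu\big(z:T^{-k}z\notin Y_N\mid\cG_k\big)=0\qquad\text{almost surely.}
\]
Fix a typical $y$, with noise $\om$ and cell $Q$. By martingale convergence, $\hmu(Q(z)=Q\mid\cG_k)(\om)$ has a positive limit. So there are $N$, a cell $Q_1$ and $c_1>0$ such that, for infinitely many $k$,
\[
\hmu\big(Q(z)=Q,\ Q(T^{-k}z)=Q_1,\ x_{-k}(z)\in X_N\mid\cG_k\big)(\om)>c_1 .
\]
Given $\cG_k$, the point $x_{-k}$ has law $\nu\leq C_0m$. Hence there is a compact set $Z$ with $m(Z)\geq c_1/C_0$ which consists of points $x_{-k}(z)$. Here $z$ belongs to the displayed event and has the same letters as $\om$ at times $-k,\dots,-1$.

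Write $F=f^k_{\sig^{-k}\om}$, and foliate a neighborhood of $Z$ by the horizontal segments of one fixed frame in $Q_1$. The segment through $x_{-k}(z)$ contains a $u$-curve of $A_{T^{-k}z}$ with $\Lip(g')\leq1$. Consider the points of this curve which stay in the boxes along $z$ up to time $-1$. They form an arc $J$ of length $O(e^{-k(\la-2\ve)})$ with $x_{-k}(z)$ in its interior. By \eqref{G2}, $F(J)$ contains a $u$-curve of $A_y$. By bounded distortion, $F^{-1}S$ occupies a proportion at least $c_2\wid_{A_y}(S)$ of $J$.

On each segment, cover the points of $Z$ by finitely many such arcs, with no point in more than two of them. For large $k$ all the arcs lie in a fixed compact subset of $D$. Fubini's theorem and Lemma \ref{Stat}(ii) now give
\[
(F_*\nu)(S)\geq c\,\wid_{A_y}(S),
\]
with $c>0$ independent of $k$ and $S$. Since $F_*\nu\to\nu_\om$ weakly and $S$ is closed, the same bound holds for $\nu_\om(S)$.
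\end{proof}

\section{Proofs of the limit theorems}\label{Sec5}
Call $\mu=\sum_{i=1}^r\al_i\mu_i$ an \emph{admissible combination} if the following hold:
\begin{itemize}
\item the weights $\al_i$ are positive and add up to $1$;
\item the measures $\mu_i\in\cM$ are ergodic and $D(\mu_1)\acc\cdots\acc D(\mu_r)$;
\item all the $\mu_i$ are saddles, except that $\mu_1$ may be a source and $\mu_r$ may be a sink.
\end{itemize}
Every ordered finite convex combination of ergodic measures in $\cM$ can be written in this way. Indeed, by Lemmas \ref{Stat} and \ref{Source} it contains at most one sink, whose class is the last one, and at most one source, whose class is the first one.

\subsection{Gluing orbits}
Fix an admissible combination and let $s_i=\al_1+\dots+\al_i$, with $s_0=0$. Let $L_{n,i}^\om(x)$ be the empirical measure of the points $T^t(\om,x)$ with $s_{i-1}n\leq t<s_in$. Set
\[
R=\sum_{i:\ \mu_i\text{ a saddle}}\al_i\big(\la_1(\mu_i)-h(\mu_i)\big).
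\]
If $\mu_1$ is a source, let $\ka_n=|\det Df_\om^{\lfloor\al_1n\rfloor}|\,m$. This is the pullback of the volume at time $\lfloor\al_1n\rfloor$. Otherwise let $\ka_n=m$. If $\mu_1=\mu^\nu$ is a saddle, we also allow the choice $\ka_n=\nu_\om$.

\begin{proposition}\label{Glue}
For $\bbP$-a.e.\ $\om$ there are Borel sets $Z_n\subset X$ with $\ka_n(Z_n)\geq e^{-nR-o(n)}$ such that, uniformly on $Z_n$,

(i) $L_{n,i}^\om\to\mu_i$ if $\mu_i$ is a saddle;

(ii) $L_{n,i}^\om(\Om\times D(\mu_i))\to1$ if $\mu_i$ is a source or a sink.
\end{proposition}

\begin{proof}
If $r=1$ and $\mu_1$ is a sink, take $Z_n=D(\mu_1)$. If $r=1$ and $\mu_1$ is a source, take $Z_n=(f_\om^n)^{-1}D(\mu_1)$. In the other cases a diagonal argument reduces the claim to the following. For each small rational $\ve$ and all large $n$, there is a set $Z_n$ with $\ka_n(Z_n)\geq e^{-n(R+C\ve)}$ on which (i) and (ii) hold up to an error $C\ve$. Here $C$ does not depend on $\ve$, and we use a Kantorovich metric on $\cP$.

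\emph{Choice of parameters.}
By \eqref{BK} there is $\del\leq\ve$ such that, for each saddle $\mu_i$, the sets
\[
G_i^N=\big\{y:\mu_{i,\om}\big(B_k^\om(x_0,2\del)\big)\leq e^{-k(h(\mu_i)-\ve)}\text{ for all }k\geq N\big\}
\]
increase to a set of full $\hmu_i$-measure. Take charts with these $\ve$ and $\del$. Let $\cL_i$ and $k_i$ be given by Proposition \ref{Link} for the pair $\mu_i,\mu_{i+1}$. If $\mu_{i+1}$ is a saddle, we shrink $\cL_i$ so that $T^{k_i}y'\in G_{i+1}^N$ on it. For large $N$ it still has positive measure.

\emph{Many linked tuples.}
Let $\cE_i$ be the invariant set of pairs which visit $\cL_i$ with a positive limiting frequency. By the ergodic theorem it has positive $\hmu_i\otimes\hmu_{i+1}$-measure. The set of $y$ for which $\{y':(y,y')\in\cE_i\}$ has positive $\hmu_{i+1,\om}$-measure is therefore invariant and of positive measure. Since $\hmu_i$ is ergodic, it has full measure.

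Put $\pi_\om=\hmu_{1,\om}\times\dots\times\hmu_{r,\om}$. Integrating successively over $y^r,\dots,y^1$, we see that for a.e.\ $\om$ the tuples $\mathbf y=(y^1,\dots,y^r)$ with $(y^i,y^{i+1})\in\cE_i$ for all $i<r$ have positive $\pi_\om$-measure. Fix such an $\om$. For almost every such tuple and all large $n$, the following hold:
\begin{itemize}
\item for each $i<r$ there is $t_i$ with $|t_i-s_in|\leq\ve n$ and $(T^{t_i}y^i,T^{t_i}y^{i+1})\in\cL_i$;
\item the empirical measure of $y^i$ over $[s_{i-1}n,s_in)$ is $\ve$-close to $\mu_i$.
\end{itemize}
If $\mu_1$ is a saddle, we restrict further to a set of positive measure on which $y^1\in G_1^{N'}$ for a fixed $N'$, and on which the constant in \eqref{Fub} or in Lemma \ref{SRB} is bounded below. By the pigeonhole principle, for all large $n$ there is a set $\cE(n)$ of such tuples with common times $t_i$ and $\pi_\om(\cE(n))\geq n^{-r}$. Put $p_1=0$, $p_{i+1}=t_i+k_i$ and $t_r=n$.

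\emph{The points which follow one tuple.}
For $\mathbf y\in\cE(n)$, let $S(\mathbf y)$ be the closed set of $x\in X$ such that:
\begin{itemize}
\item if $\mu_i$ is a saddle, then $f_\om^tx\in\bx(A_{T^ty^i})$ for $p_i\leq t\leq t_i$;
\item if $\mu_1$ is a source, then $f_\om^{t_1}x$ lies in the box of its constant frame;
\item if $\mu_r$ is a sink, then $f_\om^{p_r}x$ lies in the box of its constant frame.
\end{itemize}
These points satisfy (i) up to $C\ve$, because the boxes have radius at most $\del$. They satisfy (ii) up to $C\ve$ by Lemmas \ref{Stat}(i) and \ref{Source}.

Start from the last box, which has width $2$, and apply \eqref{Gw} and \eqref{Lw} backwards in time. Stop at time $0$ if $\mu_1$ is a saddle, and at time $t_1$ if it is a source. Then convert width into measure by \eqref{Fub} or Lemma \ref{SRB}. For a source, passing from the volume at time $t_1$ to the volume at time $\lfloor\al_1n\rfloor$ costs a factor at most $e^{C\ve n}$. For large $n$ we obtain
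\begin{equation}\label{One}
\ka_n(S(\mathbf y))\geq\exp\Big(-n\sum_{\text{saddles}}\al_i\la_1(\mu_i)-C\ve n\Big).
\end{equation}

\emph{The tuples which one point can follow.}
Suppose that $x\in S(\mathbf y)\cap S(\tilde{\mathbf y})$ and that $\mu_i$ is a saddle. Then $y^i$ and $\tilde y^i$ are $2\del$-close at all times in $[p_i,t_i]$. Moreover $T^{p_i}y^i\in G_i^N$, with $N'$ in place of $N$ when $i=1$, and $x_{p_i}$ has law $\mu_{i,\sig^{p_i}\om}$ under $\hmu_{i,\om}$. Since $\pi_\om$ is a product measure, every $x$ satisfies
\begin{equation}\label{Two}
\pi_\om\{\mathbf y\in\cE(n):x\in S(\mathbf y)\}\leq\exp\Big(-n\sum_{\text{saddles}}\al_ih(\mu_i)+C\ve n\Big).
\end{equation}
Let $Z_n$ be the set of $x$ for which the left hand side of \eqref{Two} is positive. Integrate \eqref{One} over $\cE(n)$, and use Fubini's theorem and \eqref{Two}. This gives $\ka_n(Z_n)\geq n^{-r}e^{-n(R+2C\ve)}$, as required.
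\end{proof}

\subsection{The lower bound}
Proposition \ref{Glue} does not prescribe the statistics during the source and sink periods. We now recover them from the upper bound.

\begin{proposition}\label{Lower}
Let $\mu=\sum\al_i\mu_i$ be an admissible combination. Then $H(\mu_i)=\la_1(\mu_i)-h(\mu_i)$ for each saddle $\mu_i$. Moreover, for $\bbP$-a.e.\ $\om$ and every open set $G\ni\mu$,
\[
\liminf_{n\to\infty}\frac1n\ln m(L_n^\om\in G)\geq-H(\mu).
\]
\end{proposition}

\begin{proof}
Fix a generic $\om$ for which Propositions \ref{Upper} and \ref{Glue} hold, and pass to a subsequence which realizes the lower limit. Partition $\cP^r$ into at most $n$ Borel sets whose diameters tend to $0$ as $n\to\infty$. There is $Z_n'\subset Z_n$ with $\ka_n(Z_n')\geq\ka_n(Z_n)/n$ on which $(L_{n,i}^\om)_{i\leq r}$ lies in one of these sets.

Along a further subsequence, $L_{n,i}^\om$ converges uniformly on $Z_n'$ to a measure $\mu_i'$, for each $i$. Since $\om$ is generic, $\mu_i'\in\cM$. For saddles $\mu_i'=\mu_i$, and for a source or a sink $\mu_i'$ is carried by the closure of $D(\mu_i)$.

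Let $\Delta=\al_1\int\ln|\det D_xf_{\om_0}|\,d\mu_1'$ if $\mu_1$ is a source, and let $\Delta=0$ otherwise. By the definition of $\ka_n$,
\begin{equation}\label{Low}
m(Z_n')\geq e^{-n(R+\Delta)-o(n)}.
\end{equation}
On the other hand, $L_n^\om\to\sum\al_i\mu_i'$ uniformly on $Z_n'$. Since $H$ is affine, Proposition \ref{Upper} gives $\sum\al_iH(\mu_i')\leq R+\Delta$. By \eqref{Hminus}, this says that
\[
\al_1H^-(\mu_1')+\sum_{\text{saddles}}\al_i\big(H(\mu_i)-\la_1(\mu_i)+h(\mu_i)\big)+\al_rH(\mu_r')\leq0 .
\]
The first term is present only if $\mu_1$ is a source, and the last only if $\mu_r$ is a sink.

By Proposition \ref{Mane} all the terms are nonnegative, so they all vanish. This proves the formula for saddles. By Lemmas \ref{Stat}(iii) and \ref{Source}, it also shows that $\mu_i'=\mu_i$ for every $i$. Hence $R+\Delta=H(\mu)$, and $L_n^\om\to\mu$ uniformly on $Z_n'$. The lower bound now follows from \eqref{Low}.
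\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem \ref{ThmEnt}]
The formula holds for sinks by Lemma \ref{Crude}, for sources by Lemma \ref{Source}, and for saddles by Proposition \ref{Lower} with $r=1$. The general case follows from the ergodic decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmVol}]
By Theorem \ref{ThmEnt}, $I=H$ on ordered measures. Let $D$ and $D'$ be incomparable classes. The measures which charge both form an open subset of $\cP$. If all the letters of $\om$ lie in $\Theta$, this set contains no $L_n^\om(x)$, since one orbit cannot visit both classes. It follows that $I$ is lower semicontinuous, and that Proposition \ref{Upper} holds with $I$ in place of $H$. As $\cP$ is compact, we get the upper bound for all closed sets.

Let $G$ be open, and let $\mu\in G$ satisfy $I(\mu)<b$. Sample ergodic components of $\mu$ independently. Almost surely their classes are charged by $\mu$. By the law of large numbers their averages converge to $\mu$, and the values of $H$ at these averages converge to $H(\mu)$. So $G$ contains an admissible combination with $H<b$. Proposition \ref{Lower} gives $\liminf\frac1n\ln m(L_n^\om\in G)\geq-b$ almost surely. Letting $G$ range over a countable base and $b$ over the rationals, we get the lower bound for all open sets, outside a single null set of $\om$.

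Finally, $I(\mu)=0$ means that $\mu=\mu^\nu$ is ordered. By Lemma \ref{Stat}, distinct ergodic stationary measures have incomparable classes. So $\mu^\nu$ is ordered exactly when $\nu$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSam}]
Almost surely $\nu_\om$ is carried by $D$, and orbits which start in $D$ stay there. By Lemma \ref{Stat}(iii), $I_\nu=H$ on the closed convex set of measures carried by $\bar D$, and $I_\nu=\infty$ elsewhere. So $I_\nu$ is convex and lower semicontinuous, and its only zero is $\mu^\nu$. The upper bound follows from Proposition \ref{Upper}.

All ergodic measures in $\cM$ carried by $D$ are saddles. Indeed, sources are excluded by assumption, and a sink would coincide with $\mu^\nu$. Let $G$ be open with $\inf_GI_\nu<b$. As before, $G$ contains a finite combination $\mu$ of these saddles with $H(\mu)<b$. After mixing in a small multiple of $\mu^\nu$, we may assume that $\mu$ is admissible with $\mu_1=\mu^\nu$. Proposition \ref{Glue} with $\ka_n=\nu_\om$ gives
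\[
\liminf_{n\to\infty}\frac1n\ln\nu_\om(L_n^\om\in G)\geq-R=-H(\mu)>-b
\]
almost surely. We conclude by using a countable base as above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Apply the contraction principle and Varadhan's lemma \cite[Sections 4.2 and 4.3]{DZ} to the continuous map $\mu\mapsto\mu(\varphi)$. The function $\mu(\varphi)-H(\mu)$ is affine and upper semicontinuous. So its maximum over $\cM$ is attained at an ergodic measure, which is ordered. In the setting of Theorem \ref{ThmSam}, $J$ is convex and lower semicontinuous, and the last assertion follows by convex duality.
\end{proof}

\end{document}
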